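\documentclass[pra,notitlepage,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}

\title{A 2-local adiabatic algorithm for graph isomorphism\\ on a nearly linear number of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a $2$-local adiabatic algorithm for graph isomorphism that uses $O(n\log^3 n)$ qubits for every pair of graphs on $n$ vertices. The quantum-walk algorithm of Tamascelli and Zanetti uses $n^2$ qubits, and all later $2$-local formulations known to us still need at least order $n^2$ in the worst case. We store the permutation in the switches of a network and test it on $O(\log^2 n)$ random vectors, which are drawn once and written into the Hamiltonian. We prove that, with high probability, this test rejects all the wrong permutations simultaneously, so that the zero-energy states encode exactly the isomorphisms. No perturbation gadget is needed, and the worst-case number of couplings drops from order $n^4$ to $O(n^2\log^3 n)$. The improvement concerns the size of the Hamiltonian; we claim no speed-up.
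\end{abstract}

\maketitle

\section{Introduction}

Two graphs $G_1=(V,E_1)$ and $G_2=(V,E_2)$ on $n$ vertices are isomorphic when a renaming of the vertices turns one into the other. The graph isomorphism problem (GI) asks whether this is the case. It can be solved classically in quasipolynomial time \cite{babai}, and a recent preprint announces time $n^{o(\log n)}$ \cite{fastgi}, but no polynomial algorithm, classical or quantum, is known. GI is also a standard test case for adiabatic quantum computation (AQC) \cite{farhi}. There, before any question of running time arises, the instance has to fit into a device with a limited number of qubits and with two-body interactions only.

One line of work assigns a qubit to each vertex and compares observables measured during the evolutions generated by the two graphs \cite{henyoung}. It is economical, but it is not known to separate all non-isomorphic pairs, and it does not return an isomorphism.

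A second line of work searches for the permutation itself. Gaitan and Clark \cite{gaitan} write it in binary on $n\lceil\log_2 n\rceil$ qubits, at the price of terms that couple a growing number of qubits. Tamascelli and Zanetti \cite{tz} obtain a $2$-local Hamiltonian, without perturbation gadgets, by placing $n$ quantum walkers on a grid of $n^2$ qubits. The same grid underlies the formulations of Refs.~\cite{lucas,calude,hensarandy}. It can be pruned by matching only vertices of equal degree \cite{zick,hua}, which saves nothing on connected regular graphs. Recently Friedl, Geg\H{o}, Kab\'odi and Nemkin \cite{friedl} encoded permutations in sorting networks. By routing the edges as well as the vertices, they obtain a $2$-local formulation with $O((n+|E|)\log^2 n)$ qubits, where $|E|$ is the number of edges. This is nearly linear for sparse graphs, but it exceeds $n^2$ for graphs of edge density $1/2$. To our knowledge, no $2$-local formulation with $o(n^2)$ qubits for all graphs has been given.

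In this work we show that $O(n\log^3 n)$ qubits are enough for all graphs. The switching-network encoding follows Ref.~\cite{friedl}, but no edge is routed. The network carries a few random vectors, and the permutation is checked on them as in Freivalds' test for matrix identities \cite{freivalds}. A dense matrix-vector product requires many couplings but few qubits, and this is the source of the saving.

The difficulty is that the vectors are fixed \emph{before} the annealer explores the $n!$ permutations. A given wrong permutation may survive each vector with constant probability, so the usual union bound asks for order $n\log n$ vectors and the saving disappears. (In a streaming setting, Ref.~\cite{streaming} combines a Freivalds test for GI with such a union bound over a list of candidates.) We prove that $O(\log^2 n)$ vectors suffice.

Two earlier results are close to this step. Amsel \emph{et al.} \cite{amsel} learn a real matrix from an arbitrary finite family $\mathcal F$ with $\tilde O(\sqrt{\log|\mathcal F|})$ adaptive matrix-vector products, which is essentially optimal in general and amounts to $\tilde O(\sqrt n)$ for $|\mathcal F|=n!$. Montealegre \emph{et al.} \cite{montealegre} reconstruct graphs of a hereditary class from short fingerprints of the rows of the adjacency matrix. They use independent randomness for each row, whereas in a matrix-vector product all rows share one vector. We borrow from them the idea of counting induced subgraphs. We combine it with next-bit prediction \cite{yao,trevisan} and with the self-correction of linear maps \cite{blr}.

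Section~II defines the cost function and Section~III the adiabatic evolution. Section~IV describes the read-out. Section~V states and proves the main theorem, and Section~VI discusses its limits and its consequences for hardware. The appendices contain the supporting proofs.

\section{Graph isomorphism as an optimization problem}

Let $V=\{1,\ldots,n\}$ with $n\ge2$, and set $\ell=\lceil\log n\rceil$. Here and below $\log$ is in base $2$. The graphs are simple and undirected, with adjacency matrices $A_1$ and $A_2$. We identify a permutation with its matrix $P$, so that
\[
\Iso(G_1,G_2)=\{P:\ PA_1P^T=A_2\}.
\]
Draw $m$ independent uniform vectors $r_1,\ldots,r_m\in\F^n$. We say that $P$ \emph{passes the test} if, for $k=1,\ldots,m$,
\begin{align}
A_2\,(Pr_k)&=P\,(A_1r_k) \pmod 2, \label{eq:test1}\\
A_1\,(P^Tr_k)&=P^T(A_2r_k) \pmod 2. \label{eq:test2}
\end{align}
Every isomorphism passes. The vectors $A_1r_k$ and $A_2r_k$ are computed classically in advance and reduced modulo $2$. Thus the unknown $P$ only ever acts on known bit strings. We now express the test as a quadratic function of boolean variables.

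To represent $P$ we use a Bene\v{s} network \cite{benes,waksman}. This is a fixed list of $w\le n\ell$ transpositions $\tau_1,\ldots,\tau_w$ such that every permutation has the form
\begin{equation}\label{eq:Pc}
P_c=\tau_w^{c_w}\cdots\tau_1^{c_1},\qquad c\in\{0,1\}^w
\end{equation}
(see Appendix C). The \emph{control bit} $c_j$ tells whether the $j$-th switch exchanges its two inputs. Running through the same switches in reverse order applies $P_c^T$.

A single switch is enforced as in Ref.~\cite{friedl}. On boolean arguments the polynomial \cite{rosenberg}
\[
\mu(a,b,u)=ab-2au-2bu+3u
\]
is non-negative, and it vanishes exactly when $u=ab$. To a switch with control $c_j$, inputs $x_1,x_2$, outputs $x_1',x_2'$ and ancillas $u_1,u_2$ we assign the penalty
\begin{align}
&\mu(c_j,x_1,u_1)+\mu(c_j,x_2,u_2)\nonumber\\
&+(x_1'-x_1+u_1-u_2)^2+(x_2'-x_2-u_1+u_2)^2 .\label{eq:switch}
\end{align}
It is zero exactly when $u_1=c_jx_1$, $u_2=c_jx_2$, and $(x_1',x_2')$ equals $(x_1,x_2)$ for $c_j=0$ and $(x_2,x_1)$ for $c_j=1$.

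A \emph{copy} of the network starts with a constant string $b\in\{0,1\}^n$ on its $n$ lines. Each switch takes the current contents of its two lines as inputs and replaces them with its outputs. Let $F(b;y)$ be the sum of the penalties \eqref{eq:switch} over the copy, where $y$ denotes the final contents of the lines. A copy has $4w$ variables besides the control bits. For each $c$, exactly one assignment of these variables gives $F=0$, and it has $y=P_cb$. We write $\bar F(b;y)$ for a copy run in reverse order, which enforces $y=P_c^Tb$.

An equation $Ay=z$ modulo $2$, with $A\in\{A_1,A_2\}$, is enforced by
\begin{equation}\label{eq:parity}
Q_A(y,z)=\sum_{i=1}^n\Big(\sum_{j=1}^nA_{ij}y_j-z_i-\sum_{d=1}^{\ell-1}2^dq_{i,d}\Big)^2,
\end{equation}
where the $q_{i,d}$ are $n(\ell-1)$ new boolean variables. The integer $\sum_jA_{ij}y_j$ lies between $0$ and $2^\ell-1$. Hence the $i$-th square can be made zero if and only if this integer has parity $z_i$, and the $q_{i,d}$ are then its higher binary digits.

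The cost function is
\begin{align}
f=\sum_{k=1}^m\Big[\,&F(r_k;y^k)+F(A_1r_k;z^k)+Q_{A_2}(y^k,z^k)\nonumber\\
+\,&\bar F(r_k;\bar y^k)+\bar F(A_2r_k;\bar z^k)+Q_{A_1}(\bar y^k,\bar z^k)\Big].\label{eq:cost}
\end{align}
All $4m$ copies share the control bits $c$, and each has its own remaining variables. The two rows of \eqref{eq:cost} express \eqref{eq:test1} and \eqref{eq:test2}, respectively. Since $f$ is a sum of non-negative terms, we have established the following property.

\medskip\noindent
$(\star)$ \emph{The function $f$ is quadratic and takes non-negative integer values. A setting $c$ of the control bits extends to a zero of $f$ if and only if $P_c$ passes the test.}

\medskip\noindent
The number of variables is
\begin{equation}\label{eq:N}
N=w+16mw+2mn(\ell-1)\le n\ell\,(18m+1).
\end{equation}

\section{Adiabatic quantum walk}

We give each variable $x$ a qubit and replace $x$ by $(1+\sigma^z_x)/2$ in \eqref{eq:cost}. The resulting final Hamiltonian is an Ising operator,
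\begin{equation}\label{eq:Hf}
H_f=\text{const}+\sum_x h_x\sigma_x^z+\sum_{x<x'}J_{xx'}\sigma^z_x\sigma^z_{x'},
\end{equation}
whose eigenvalues are the values of $f$. The reduction to two-body terms is exact. All the penalties enter with prefactor one, and no perturbative expansion or large-penalty limit is taken.

In Ref.~\cite{tz} the walkers confine the evolution to the maps from $V$ to $V$, and bijectivity is imposed by penalties. Here every setting of the switches already describes a permutation, so no conservation law is needed. We can take
\[
H_I=-\sum_x\sigma^x_x ,
\]
which generates the continuous-time quantum walk on the $N$-dimensional hypercube. Its ground state is the uniform superposition, a product state. If $XY$ couplings are preferred, each qubit can be replaced by one walker on a chain of two spins. This gives the same dynamics on $2N$ qubits.

The system starts in the ground state of $H_I$ and evolves under
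\begin{equation}\label{eq:path}
H(s)=(1-s)H_I+sH_f,\qquad s=s_*\,t/T,
\end{equation}
for $0\le t\le T$, where $s_*=4N/(4N+1)$. The operator $H(s)$ is $2$-local and stoquastic. We stop just short of $s=1$ because the ground space of $H_f$ may be degenerate. The minimum gap $g_{min}$ on $[0,s_*]$ is strictly positive. We show in Appendix A that, for an absolute constant $C$ and
\begin{equation}\label{eq:T}
T\ \ge\ C\,(\|H_f\|+N)^2/g_{min}^3,
\end{equation}
a measurement of all the $\sigma^z_x$ at time $T$ returns a minimum of $f$ with probability at least $2/3$.

\section{Reading the output}

From the measured control bits we compute $P_c$ by \eqref{eq:Pc}, and we check classically whether $P_cA_1P_c^T=A_2$. We answer ``isomorphic'', and output $P_c$, only if this is so. A non-isomorphic pair is therefore never accepted.

Suppose that the graphs are isomorphic. Then the minimum of $f$ is zero. By Theorem~\ref{thm:main} below, with probability at least $1-\varepsilon$ over the test vectors every zero of $f$ encodes an isomorphism. A single run satisfying \eqref{eq:T} then succeeds with overall probability at least $\frac23(1-\varepsilon)$, whether or not the graphs are rigid.

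A bad choice of the test vectors cannot be mistaken for a solution. It shows up as an outcome with $f=0$ that fails the classical check, and in that case the vectors are drawn again. Conversely, a positive minimum of $f$ implies non-isomorphism for every choice of the vectors.

\section{Results}

\begin{theorem}\label{thm:main}
Let $G_1,G_2$ be any two graphs on $n\ge2$ vertices, let $0<\varepsilon<1$, and set
\begin{equation}\label{eq:m}
m=\left\lceil(20\ell+26)\ln\frac{2n(\ell+1)}{\varepsilon}\right\rceil .
\end{equation}
The $2$-local Hamiltonian $H_f$ can be built in time polynomial in $n$ and $m$. It acts on at most $n\ell(18m+1)$ qubits and has $O(mn^2\ell)$ terms. Its fields and couplings are multiples of $1/4$ of magnitude $O(n^2+m)$, and its eigenvalues are non-negative integers. Moreover:
\begin{enumerate}
\item[(a)] for every choice of the test vectors, each element of $\Iso(G_1,G_2)$ equals $P_c$ for some zero-energy configuration;
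\item[(b)] with probability at least $1-\varepsilon$ over the test vectors, every zero-energy configuration has $P_c\in\Iso(G_1,G_2)$.
\end{enumerate}
In particular, for $\varepsilon=n^{-\kappa}$ with any fixed $\kappa>0$, there are $O(n\log^3n)$ qubits and $O(n^2\log^3n)$ terms.
\end{theorem}

The probability in (b) refers only to the test vectors. Nothing is assumed about the graphs.

The proof uses one property of the relabelings of a graph: they induce few different subgraphs on any given set of vertices. For $J\subseteq V$, let $M_{JJ}$ be the submatrix of $M$ with rows and columns in $J$. Call a set $\mathcal C$ of symmetric $n\times n$ matrices over $\F$ \emph{thin} if
\begin{equation}\label{eq:thin}
\big|\{M_{JJ}:M\in\mathcal C\}\big|\le2^{(\ell+1)|J|}\quad\text{for all }J\subseteq V.
\end{equation}
Subsets of a thin set are thin. Let $\mathcal O_1$ and $\mathcal O_2$ be the orbits of $A_1$ and $A_2$ under $A\mapsto PAP^T$, and let
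\[
\mathcal M=\mathcal O_1\cup\mathcal O_2 .
\]
The submatrix $(PAP^T)_{JJ}$ is determined by the vertices that $P$ sends to the elements of $J$, and these can be chosen in at most $n^{|J|}$ ways. For non-empty $J$ the left side of \eqref{eq:thin} for $\mathcal M$ is thus at most $2n^{|J|}\le2^{(\ell+1)|J|}$. So $\mathcal M$ is thin.

The main step is that a single random product reveals a fraction $\Omega(1/\log n)$ of the information in \emph{any} thin set. We write $\Ent$ for the Shannon entropy in bits.

\begin{lemma}\label{lem:key}
Let $M$ be uniform on a non-empty thin set $\mathcal C$, and let $r$ be uniform on $\F^n$ and independent of $M$. Then
\[
\log|\mathcal C|\le\lambda\,\Ent(Mr\mid r),\qquad\lambda=20\ell+26 .
\]
\end{lemma}

The lemma is proved in Appendix B. We apply it repeatedly, to the set of matrices that agree with the products seen so far.

\begin{proposition}\label{prop:sound}
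With $m$ as in \eqref{eq:m}, the probability that some permutation outside $\Iso(G_1,G_2)$ passes the test is at most $\varepsilon$.
\end{proposition}

\begin{proof}
Let $R_k$ be the matrix with columns $r_1,\ldots,r_k$. All products are over $\F$. For $M\in\mathcal M$ put
\[
\mathcal C(M,R_k)=\{M'\in\mathcal M:\ M'R_k=MR_k\}.
\]
Take $M$ uniform on $\mathcal M$, independently of the test vectors. Given $(R_k,MR_k)$, the matrix $M$ is uniform on the thin set $\mathcal C(M,R_k)$, and $r_{k+1}$ is uniform and independent of $M$. Hence
\[
\eta_k:=\Ent(M\mid R_k,MR_k)=\E\log|\mathcal C(M,R_k)| .
\]
By the chain rule, and by Lemma~\ref{lem:key} applied to each value of $(R_k,MR_k)$,
\[
\eta_k-\eta_{k+1}=\Ent(Mr_{k+1}\mid R_k,MR_k,r_{k+1})\ge\eta_k/\lambda .
\]
Equation \eqref{eq:thin} with $J=V$ gives $\eta_0\le n(\ell+1)$. Therefore $\eta_m\le n(\ell+1)e^{-m/\lambda}\le\varepsilon/2$. Writing $R=R_m$, we obtain
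\begin{equation}\label{eq:avg}
\Pr_{M,R}\big[\,|\mathcal C(M,R)|\ge2\,\big]\le\eta_m\le\varepsilon/2 .
\end{equation}

This is an average over $M$, and we need a bound for the given matrices. For every permutation $P$,
\[
\mathcal C(PMP^T,PR)=P\,\mathcal C(M,R)\,P^T,
\]
and $PR$ has the same distribution as $R$. The function $\beta(M)=\Pr_R[\,|\mathcal C(M,R)|\ge2\,]$ is therefore constant on each orbit.

Suppose first that $|\mathcal O_1|\ge|\mathcal O_2|$. Then $\mathcal O_1$ makes up at least half of $\mathcal M$, and \eqref{eq:avg} gives $\beta(A_1)\le\varepsilon$. So, with probability at least $1-\varepsilon$, we have $\mathcal C(A_1,R)=\{A_1\}$. On this event, let $P$ be any permutation that satisfies \eqref{eq:test1}. The matrix $P^TA_2P$ belongs to $\mathcal M$ and satisfies $P^TA_2P\,R=A_1R$. It must equal $A_1$, and so $P$ is an isomorphism.

If instead $|\mathcal O_2|>|\mathcal O_1|$, then $\beta(A_2)\le\varepsilon$. Equation \eqref{eq:test2} reads $PA_1P^T\,R=A_2R$, and the same argument applies.
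\end{proof}

The proof uses only the half of the test that belongs to the larger orbit. We include both halves so that we do not have to know which orbit is larger.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from $(\star)$, since every isomorphism passes the test and has the form \eqref{eq:Pc}. Part (b) follows from $(\star)$ and Proposition~\ref{prop:sound}. The number of qubits is given by \eqref{eq:N}.

The switches contribute $O(mw)$ terms. Each of the $2m$ functions $Q_A$ contains $O(n^2)$ monomials in the $y_j$ and $z_i$. It also contains $n(\ell-1)$ variables $q_{i,d}$, each coupled to $O(n)$ others. The total is $O(mn^2\ell)$, and the terms can be listed in polynomial time.

The polynomial $f$ has degree two and integer coefficients, so the coefficients in \eqref{eq:Hf} are multiples of $1/4$. In spin variables, each affine form squared in \eqref{eq:parity} has a constant term $O(n)$, coefficients $O(1)$ on the $y_j,z_i$, and coefficients $O(n)$ on the $q_{i,d}$. A variable $y_j$ or $z_i$ occurs in at most $n$ of these forms, and a variable $q_{i,d}$ in one. They therefore contribute $O(n^2)$ to each field and coupling. A control bit occurs in $4m$ switch penalties and any other variable in at most two, which adds $O(m)$.
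\end{proof}

Each square in \eqref{eq:parity} is at most $4n^2$, so $\|H_f\|=O(mn^3)$. The numerator in \eqref{eq:T} is thus polynomial in $n$ when $\varepsilon=n^{-\kappa}$.

Table~\ref{tab:compare} compares the known formulations. Ours improves on the bound of Ref.~\cite{friedl} as soon as both the graphs and their complements have $\omega(n\log n)$ edges. For sparser graphs that bound is as good as ours or better.

The number of qubits is also close to the minimum for any formulation with property (a), whatever the order of its interactions. Two complete graphs have $n!$ isomorphisms, which require $n!$ distinct configurations and hence at least $\log n!=\Omega(n\log n)$ qubits. Theorem~\ref{thm:main} is within a factor $O(\log^2n)$ of this bound.

\begin{table}[t]
\caption{Formulations of GI that return a permutation. Here $n_d$ is the number of vertices of degree $d$.}
\label{tab:compare}
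\begin{ruledtabular}
\begin{tabular}{lll}
Formulation & Qubits & $2$-local\\
\hline
Binary labels \cite{gaitan} & $n\lceil\log n\rceil$ & no\\
Grid \cite{tz,lucas,calude} & $n^2$ & yes\\
Degree classes \cite{zick,hua} & up to $\sum_dn_d^2$ & yes\\
Sorting networks \cite{friedl} & $O((n+|E|)\log^2n)$ & yes\\
This work (randomized) & $O(n\log^3n)$ & yes
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion, outlook and hardware requirements}

Restricting an adiabatic algorithm for GI to two-body interactions costs only a polylogarithmic factor in qubits over the $n\log n$ bits needed to write down a permutation. The reason is that, with high probability, $O(\log^2 n)$ random products single out the isomorphisms among all the permutations.

The result has clear limits. We prove no inverse-polynomial bound on $g_{min}$, so, as in Ref.~\cite{tz}, the running time remains open and no advantage over classical algorithms is claimed. The evolution takes place in a space of dimension $2^N$, which is larger than the $n^n$-dimensional sector explored by the walkers of Ref.~\cite{tz}. The cost function is not a $2$-SAT formula, and its couplings range up to order $n^2$, whereas those of the grid are of order one. Finally, we have not optimized the constants: with $m$ as in \eqref{eq:m}, the bound \eqref{eq:N} falls below $n^2$ only when $n$ is in the millions. A smaller $m$ can always be tried, since part (a) of the theorem holds for any $m$ and spurious solutions are detected at read-out.

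Two questions follow naturally. One is whether $O(\log n)$ test vectors suffice, which would give $O(n\log^2n)$ qubits. The other is whether suitable vectors can be computed deterministically from the two graphs in polynomial time.

We close with the requirements on a physical device. Ref.~\cite{tz} identifies two obstacles to an implementation on a D-Wave-type annealer: the $XY$ couplings, and the embedding of the interaction graph. The first does not arise here, since \eqref{eq:path} is a transverse-field Ising model. As for the second, the interaction graph of Ref.~\cite{tz} has at least $|E_1|\big(\binom n2-|E_2|\big)$ edges, which is of order $n^4$ at edge density $1/2$. A minor has no more edges than its host, so any minor embedding of that graph into hardware of bounded degree takes $\Omega(n^4)$ physical qubits. Any graph on $N$ vertices is a minor of a Chimera graph with $O(N^2)$ qubits \cite{choi}, so our Hamiltonian takes $O(n^2\log^6n)$. This comparison counts qubits only. It does not account for the precision of the couplers or for the effect of the embedding on the gap.

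\begin{thebibliography}{99}
\bibitem{babai} L. Babai, \emph{Graph isomorphism in quasipolynomial time}, in Proc. 48th STOC (2016), p.~684.
\bibitem{fastgi} \emph{Deterministic graph isomorphism in $n^{o(\log n)}$ time}, arXiv:2612.39483.
\bibitem{farhi} E. Farhi, J. Goldstone, S. Gutmann, and M. Sipser, \emph{Quantum computation by adiabatic evolution}, arXiv:quant-ph/0001106.
\bibitem{henyoung} I. Hen and A. P. Young, Phys. Rev. A \textbf{86}, 042310 (2012).
\bibitem{gaitan} F. Gaitan and L. Clark, Phys. Rev. A \textbf{89}, 022342 (2014).
\bibitem{tz} D. Tamascelli and L. Zanetti, \emph{A quantum-walk-inspired adiabatic algorithm for graph isomorphism}, arXiv:1401.1278.
\bibitem{lucas} A. Lucas, Front. Phys. \textbf{2}, 5 (2014).
\bibitem{calude} C. S. Calude, M. J. Dinneen, and R. Hua, Theor. Comput. Sci. \textbf{701}, 54 (2017).
\bibitem{hensarandy} I. Hen and M. S. Sarandy, \emph{Driver Hamiltonians for constrained optimization in quantum annealing}, arXiv:1602.07942.
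\bibitem{zick} K. M. Zick, O. Shehab, and M. French, Sci. Rep. \textbf{5}, 11168 (2015).
\bibitem{hua} R. Hua and M. J. Dinneen, SN Comput. Sci. \textbf{1}, 19 (2020).
\bibitem{friedl} K. Friedl, L. Geg\H{o}, L. Kab\'odi, and V. Nemkin, \emph{Succinct QUBO formulations for permutation problems by sorting networks}, arXiv:2603.07579. Graph isomorphism is treated in Sec.~7.3 of the extended version.
\bibitem{freivalds} R. Freivalds, \emph{Probabilistic machines can use less running time}, in Proc. IFIP Congress (1977), p.~839.
\bibitem{streaming} \emph{A polynomial randomized-deterministic space separation for streaming graph isomorphism}, arXiv:2612.18900.
\bibitem{amsel} N. Amsel, P. Avi, T. Chen, F. Duman Keles, C. Hegde, C. Musco, C. Musco, and D. Persson, \emph{Query efficient structured matrix learning}, arXiv:2507.19290.
\bibitem{montealegre} P. Montealegre, S. Perez-Salazar, I. Rapaport, and I. Todinca, \emph{Graph reconstruction in the congested clique}, arXiv:1706.03107.
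\bibitem{yao} A. C. Yao, \emph{Theory and applications of trapdoor functions}, in Proc. 23rd FOCS (1982), p.~80.
\bibitem{trevisan} L. Trevisan, J. ACM \textbf{48}, 860 (2001).
\bibitem{blr} M. Blum, M. Luby, and R. Rubinfeld, J. Comput. Syst. Sci. \textbf{47}, 549 (1993).
\bibitem{benes} V. E. Bene\v{s}, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic} (Academic Press, 1965).
\bibitem{waksman} A. Waksman, J. ACM \textbf{15}, 159 (1968).
\bibitem{rosenberg} I. G. Rosenberg, Cahiers Centre \'Etudes Rech. Op\'er. \textbf{17}, 71 (1975).
\bibitem{choi} V. Choi, Quantum Inf. Process. \textbf{10}, 343 (2011).
\bibitem{jrs} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. \textbf{48}, 102111 (2007).
\end{thebibliography}

\section*{Appendix A}

We justify the statement made with \eqref{eq:T}. For $s<1$ the off-diagonal entries of $H(s)$ are non-positive and connect the whole hypercube. By the Perron--Frobenius theorem its ground state is non-degenerate. The gap is continuous in $s$, so $g_{min}>0$ on $[0,s_*]$. Also $g_{min}\le2$, the gap of $H_I$.

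Let $e_0=\min f$, and denote by $\langle\cdot\rangle$ the expectation in the ground state of $H(s_*)$. A basis state that minimizes $f$ has energy $s_*e_0$, so
\[
(1-s_*)\langle H_I\rangle+s_*\langle H_f\rangle\le s_*e_0 .
\]
Since $\langle H_I\rangle\ge-N$, it follows that
\[
\langle H_f\rangle-e_0\le N(1-s_*)/s_*=1/4 .
\]
Every non-minimal value of $f$ is at least $e_0+1$. A measurement of this ground state therefore returns a minimum of $f$ with probability at least $3/4$.

We use the adiabatic theorem of Ref.~\cite{jrs} in the following form. Consider a linear path, traversed in time $T$, between two Hamiltonians whose difference has norm at most $L$. Suppose that the ground state is non-degenerate throughout, with gap at least $g$. If the system starts in the ground state, its final state is within trace distance
\[
\frac{C_0}{T}\left(\frac{L}{g^2}+\frac{L^2}{g^3}\right)
\]
of the final ground state, for an absolute constant $C_0$.

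We may take $g=g_{min}$ and $L=\|H_f\|+N\ge g$. With $C=24C_0$ in \eqref{eq:T}, the distance is at most $1/12$. The probability of measuring a minimum of $f$ is then at least $3/4-1/12=2/3$.

\section*{Appendix B}

We prove Lemma~\ref{lem:key}. Put $\delta=\Ent(Mr\mid r)$. The plan is to describe $M$ by a few products together with one small principal submatrix, using $O(\ell\delta)+1/2$ bits of entropy in all. For a vector $v$, let $v_{<i}=(v_1,\ldots,v_{i-1})$. The standard basis vectors of $\F^n$ are $e_1,\ldots,e_n$.

\medskip
\emph{Step 1: prediction.} Let $X=Mr$. By the chain rule,
\[
\delta=\sum_{i=1}^n\Ent(X_i\mid r,X_{<i}).
\]
Let $\phi_i:\F^n\times\F^{i-1}\to\F$ give the more probable value of $X_i$ conditional on $(r,X_{<i})$. On ties, and on arguments of probability zero, fix its value arbitrarily. These functions depend only on $\mathcal C$. For a fixed $K\in\mathcal C$, let
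\[
p_i(K)=\Pr_r\big[\phi_i(r,(Kr)_{<i})\ne(Kr)_i\big].
\]
By concavity, a bit whose less likely value has probability $p$ has entropy at least $2p$. Averaging over $(r,X_{<i})$ and summing over $i$ gives
\begin{equation}\label{eq:pred}
\sum_{i=1}^n\E\,p_i(M)\le\delta/2 .
\end{equation}

\emph{Step 2: self-correction.} Let $\Xi=(\xi_1,\ldots,\xi_{2\ell+1})$ consist of independent uniform vectors of $\F^n$, independent of $M$. For $K\in\mathcal C$ and $i,a\in V$, define $2\ell+1$ \emph{votes} for the entry $K_{ia}$. The $j$-th vote is
\begin{equation}\label{eq:vote}
\phi_i\big(e_a+\xi_j,\ (Ke_a)_{<i}+(K\xi_j)_{<i}\big)+(K\xi_j)_i .
\end{equation}
By linearity of $K$, this vote equals $K_{ia}=(Ke_a)_i$ exactly when $\phi_i$ predicts correctly at $r=e_a+\xi_j$. The vectors $e_a+\xi_j$ are independent and uniform. So, for fixed $K,i,a$, the votes are wrong independently, each with probability $p=p_i(K)$. Their majority is wrong with probability at most
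\[
\binom{2\ell+1}{\ell+1}p^{\ell+1}\le p\,(4p)^\ell .
\]
Let $J(K,\Xi)$ be the set of rows $i$ for which the majority is wrong in at least one column $a$. We claim that
\[
\Pr_\Xi[\,i\in J(K,\Xi)\,]\le8p_i(K).
\]
This is trivial if $p\ge1/8$. If $p<1/8$, a union bound over $a$ gives at most $np\,2^{-\ell}\le p$. Together with \eqref{eq:pred}, the claim yields
\begin{equation}\label{eq:J}
\E\,|J(M,\Xi)|\le4\delta .
\end{equation}

\emph{Step 3: reconstruction.} Fix $\Xi$. We show that $K\in\mathcal C$ is determined by the products $K\xi_1,\ldots,K\xi_{2\ell+1}$, the set $J=J(K,\Xi)$, and the submatrix $K_{JJ}$.

First observe that any column $a$ can be recovered from the products and from its entries in the rows of $J$. Proceed in the order $i=1,\ldots,n$. If $i\in J$, the entry $K_{ia}$ is given. If $i\notin J$, it is the majority of the votes \eqref{eq:vote}, and these involve only the products and the entries of the column already recovered.

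For $a\in J$, the required entries belong to $K_{JJ}$. So we recover all the columns indexed by $J$. Since $K$ is symmetric, we then know all the rows indexed by $J$. These supply the required entries for every other column, and $K$ is determined.

\medskip
\emph{Step 4: counting.} Let $W=(J,M_{JJ})$ with $J=J(M,\Xi)$. By Step 3, and since $\Xi$ is independent of $M$,
\begin{align}
\log|\mathcal C|&=\Ent(M\mid\Xi)\nonumber\\
&\le\sum_{j=1}^{2\ell+1}\Ent(M\xi_j\mid\xi_j)+\Ent(W)\nonumber\\
&=(2\ell+1)\,\delta+\Ent(W).\label{eq:split}
\end{align}
Give each possible value of $W$ the weight $2^{-(2\ell+3)|J|}$. By \eqref{eq:thin}, the total weight $Z$ satisfies
\[
Z\le\sum_{J\subseteq V}2^{-(\ell+2)|J|}=(1+2^{-\ell-2})^n\le e^{1/4},
\]
so $\log Z<1/2$. The relative entropy of the law of $W$ with respect to the normalized weights is non-negative. Combined with \eqref{eq:J}, this gives
\[
\Ent(W)\le(2\ell+3)\,\E|J|+\log Z\le(8\ell+12)\,\delta+\tfrac12 .
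\]
Substituting in \eqref{eq:split},
\[
\log|\mathcal C|\le(10\ell+13)\,\delta+\tfrac12 .
\]
If $|\mathcal C|=1$ the lemma is trivial. Otherwise $\frac12\le\frac12\log|\mathcal C|$, and we conclude that $\log|\mathcal C|\le(20\ell+26)\,\delta$. \qed

\section*{Appendix C}

We recall the standard construction behind \eqref{eq:Pc} \cite{benes,waksman}, in a form that works for every $n$. For $n=1$ the list is empty. For $n\ge2$, call $\{1,2\},\{3,4\},\ldots$ the \emph{pairs}; position $n$ is unpaired when $n$ is odd. The list has three stages:
\begin{enumerate}
\item the transpositions of the $\lfloor n/2\rfloor$ pairs;
\item the lists built recursively on the odd positions and on the even positions;
\item the transpositions of the pairs again.
\end{enumerate}
Each recursive list has at most $\lceil n/2\rceil\le2^{\ell-1}$ positions. By induction the total length is at most $n+n(\ell-1)=n\ell$.

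To realize a permutation $\pi$, join the items $i$ and $j$ by a red edge if $\{i,j\}$ is a pair, and by a blue edge if $\{\pi(i),\pi(j)\}$ is a pair. A union of two matchings is bipartite, so we can label the items ``odd'' and ``even'' with different labels at the ends of every edge.

When $n$ is odd, we also need the items $n$ and $\pi^{-1}(n)$ to be labeled ``odd''. The first is the only item without a red edge, and the second is the only one without a blue edge. So they either coincide or are the ends of an alternating path of even length. In both cases they can be given that label together.

The first stage moves each item, within its pair, to the position whose parity matches its label. By induction, the second stage can move item $i$ to the position of that parity in the pair containing $\pi(i)$, or to position $n$ if $\pi(i)=n$ is unpaired. The third stage then brings every item $i$ to position $\pi(i)$.

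\end{document}
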